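\documentclass[11pt, reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\def\bB{\mathbf{B}}
\def\bD{\mathbf{D}}
\def\bH{\mathbf{H}}
\def\bR{\mathbf{R}}
\def\be{\mathbf{e}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ep}{\varepsilon}
\newcommand{\brho}{\bar\varrho}
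\newcommand{\jb}[1]{\langle #1 \rangle}
\setlist[enumerate]{leftmargin = 2.5em}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Infinite-energy singularities of the $H$-surface flow]{Self-similar blow-up and singularities of infinite energy in the $H$-surface flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the heat flow of the prescribed mean curvature functional on the unit $2$-disk develops singularities that are not bubbles. For certain functions $H:\RR^3\to\RR$ arbitrarily close to a constant, and for any smooth Dirichlet data, we construct uniformly bounded smooth solutions that blow up in finite time at the self-similar rate, with Dirichlet energy tending to infinity. The same type of blow-up occurs for functions $H$ that violate the isoperimetric condition by an arbitrarily small amount, so the constant in that condition is the exact threshold for an a priori energy bound.

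When $H$ is constant, we show that for generic rotationally symmetric initial data the Dirichlet energy is unbounded at the first singular time, whenever that time is finite.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bB$ be the open unit disk in $\RR^2$ and let $H:\RR^3\to\RR$ be smooth. Conformal solutions of the \emph{$H$-surface system}
\begin{equation}\label{eq:H-system}
\Delta u=2H(u)\,u_{x^1}\times u_{x^2}
\end{equation}
parametrize surfaces of mean curvature $H$. If $Q$ is a vector field on $\RR^3$ with $\Div Q=2H$, then \eqref{eq:H-system} is the Euler--Lagrange equation of
\begin{equation}\label{eq:functional}
E_H(u)=D(u)+\int_{\bB}Q(u)\cdot u_{x^1}\times u_{x^2}\,dx,\qquad D(u)=\frac12\int_{\bB}|\nabla u|^2\,dx.
\end{equation}
This paper concerns the gradient flow of $E_H$, known as the \emph{$H$-surface flow}:
\begin{equation}\label{eq:H-flow}
\left\{
\begin{aligned}
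u_t-\Delta u&=-2H(u)\,u_{x^1}\times u_{x^2}&&\quad\text{on }\bB\times[0,T),\\
u(\cdot,0)&=u_0&&\quad\text{on }\bB,\\
u(x,t)&=\chi(x)&&\quad\text{on }\partial\bB\times[0,T).
\end{aligned}
\right.
\end{equation}
Smooth solutions satisfy
\begin{equation}\label{eq:energy-identity}
\frac{d}{dt}E_H(u(\cdot,t))=-\int_{\bB}|u_t|^2\,dx .
\end{equation}

The usual model for \eqref{eq:H-flow} is the harmonic map flow from a surface, as described by Struwe~\cite{Struwe85} and Chang~\cite{Chang}. There the Dirichlet energy is bounded, and each singularity consists of harmonic spheres (bubbles) that split off at scales much smaller than $\sqrt{T-t}$. The solution then continues as a weak solution of finite energy. At the elliptic level the analogy between \eqref{eq:H-system} and harmonic maps is very close, both for bubbling~\cite{BrezisCoron} and for regularity~\cite{Riviere}. At the parabolic level there is an obstacle, since \eqref{eq:energy-identity} does not by itself control $D$.

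The existing global theory relies on hypotheses that remove this obstacle. Rey~\cite{Rey} proved global smooth existence when $\|H\|_\infty\|u_0\|_\infty<1$. Chen and Levine~\cite{ChenLevine} obtained a global weak solution with finitely many singularities for bounded Lipschitz $H$, provided that $D$ does not increase along the flow. B\"ogelein, Duzaar and Scheven~\cite{BDS13,BDS15} worked under the isoperimetric conditions of Steffen~\cite{Steffen}. Recently Cheng, Lin and Zhou~\cite{CLZ} proved energy convexity and uniform convergence for small initial energy, and pointed to the lack of control on $D$ as a main difficulty of the subject.

Less is known about singularities. For constant $H$, Huang, Tan and Wang~\cite{HTW} showed that solutions with zero boundary values and negative $E_H$ become singular in finite time, by an argument that does not describe the singularity. Sire, Wei, Zheng and Zhou~\cite{SWZZ} constructed finite-time singularities at which a bubble forms, as in the harmonic map flow. On the round sphere the explicit solutions $u=R(t)x$, with $R'=2R(R-1)$, have unbounded energy, but they leave every compact subset of $\RR^3$ and have no analogue satisfying a Dirichlet condition. This leaves the question of whether Struwe's description is valid for \eqref{eq:H-flow}, at least when $H$ has compact support or the solution stays bounded. Our main result shows that it is not.

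\begin{thm}\label{thm:main}
Given $k\in\NN$ and $\eta>0$, there exists $H\in C^\infty(\RR^3;\RR)$, with $H-1$ compactly supported and $\|H-1\|_{C^k(\RR^3)}<\eta$, that has the following property. For every $\chi\in C^\infty(\partial\bB;\RR^3)$ and every non-empty finite set $S\subset\bB$, there exist $T\in(0,\infty)$ and a solution $u\in C^\infty(\overline{\bB}\times[0,T);\RR^3)$ of \eqref{eq:H-flow} such that:
\begin{enumerate}
\item[(a)] $u$ is bounded on $\overline{\bB}\times[0,T)$.
\item[(b)] $u$ extends smoothly to $(\overline{\bB}\times[0,T])\setminus(S\times\{T\})$, and $\sqrt{T-t}\,\|\nabla u(\cdot,t)\|_\infty$ has a finite positive limit as $t\to T$.
\item[(c)] $D(u(\cdot,t))=c\,|\log(T-t)|+O(1)$ as $t\to T$, for some $c>0$.
\item[(d)] $\int_0^T\int_{\bB}|u_t|^2\,dxdt=\infty$, and $u(\cdot,T)$ has infinite Dirichlet energy in every neighborhood of every point of $S$.
\end{enumerate}
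\end{thm}

\begin{rmk}
By (b), no bubble forms at any scale $o(\sqrt{T-t})$. By (d), the solution does not belong to $W^{1,2}(\bB\times(0,T))$, so it has no continuation in the class of weak solutions used in \cite{BDS13,CLZ}. In particular, the hypothesis on $D$ in \cite{ChenLevine} cannot simply be dropped. By (a), we may change $H$ outside a large ball, so the same blow-up occurs for some $H\in C_c^\infty(\RR^3)$.
\end{rmk}

Near each point of $S$, the image of $u$ is a long finger that runs around a solid torus infinitely many times before time $T$. Each circuit adds a fixed amount of Dirichlet energy, which is more than repaid by the volume term in \eqref{eq:functional}.

Our next result locates the threshold for this behavior. Suppose that $\Div Q=2H$ and $\sup|Q|=\vartheta$. Then $H$ satisfies the isoperimetric condition $|\int_A2H|\leq\vartheta\operatorname{Per}(A)$ for all bounded smooth domains $A$. If $\vartheta<1$, then $(1-\vartheta)D\leq E_H\leq(1+\vartheta)D$, and \eqref{eq:energy-identity} gives
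\begin{equation}\label{eq:subcritical}
D(u(\cdot,t))\leq\frac{1+\vartheta}{1-\vartheta}\,D(u_0).
\end{equation}
The number $1$ here cannot be increased.

\begin{thm}\label{thm:threshold}
Given $\eta>0$, there is a smooth vector field $Q$ on $\RR^3$, with bounded derivatives of every order and $\sup|Q|\leq1+\eta$, such that the following holds for $H=\frac12\Div Q$. For all $\chi$ and $S$ as in Theorem~\ref{thm:main}, there is a smooth solution of \eqref{eq:H-flow} with properties \textup{(b)}, \textup{(c)} and \textup{(d)}.
\end{thm}

In both theorems the function $H$ is produced by the construction. Our last result treats $H\equiv1$, for which we take $Q(y)=\frac23y$ and write $E$ for $E_H$. It shows that, among symmetric solutions, it is the singularities of bounded energy that are exceptional. Let $\cX$ be the Banach space of maps in $C^1(\overline{\bB};\RR^3)$ that vanish on $\partial\bB$ and have the form
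\begin{equation}\label{eq:symmetric}
u(r\cos\theta,r\sin\theta)=(f(r)\cos\theta,\ f(r)\sin\theta,\ g(r)).
\end{equation}

\begin{thm}\label{thm:constant}
Let $H\equiv1$ and $\chi=0$. For every $u_0$ in a dense $G_\delta$ subset of $\cX$, the maximal regular solution of \eqref{eq:H-flow} either exists for all time, or has a finite maximal time $T$ and satisfies
\[
\limsup_{t\to T}D(u(\cdot,t))=\infty .
\]
The second alternative holds whenever, in addition, $E(u_0)<0$.
\end{thm}

\begin{rmk}
The condition $E(u_0)<0$ defines a non-empty open subset of $\cX$. Theorem~\ref{thm:constant} gives no rate of blow-up, and we do not know whether the conclusion of Theorem~\ref{thm:main} holds for $H\equiv1$ itself. We also make no claim about the stability of the solutions in Theorems~\ref{thm:main} and~\ref{thm:threshold}.
\end{rmk}

The proof of Theorem~\ref{thm:main} consists of three steps.
\begin{enumerate}
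\item[(i)] For maps of large amplitude, the flow with $H\equiv1$ is a singular perturbation of $u_t=-2u_{x^1}\times u_{x^2}$. This equation becomes linear when time is viewed as a function on the target, an observation due to Ward~\cite{Ward} and Bordemann--Hoppe~\cite{BordemannHoppe}. A harmonic function on a solid cylinder then gives an explicit self-similar solution, which is a three-dimensional relative of the Saffman--Taylor finger~\cite{SaffmanTaylor}.
\item[(ii)] We bend the cylinder into a torus and restore the Laplacian. The tangential part of the equation does not involve $H$. We solve it by reparametrizing the finger, after adjusting the cross-section of the torus to remove a two-dimensional obstruction at the tip. The normal part then \emph{defines} $H$. This is consistent because the finger returns to each point of the torus with exactly the same local geometry, up to a dilation of the domain.
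\item[(iii)] We show that any self-similar solution can be inserted into the Dirichlet problem. The finitely many unstable modes are suppressed by the choice of initial data, following a device familiar from semilinear heat equations~\cite{BricmontKupiainen,MerleZaag}.
\end{enumerate}
For Theorem~\ref{thm:threshold}, steps (i) and (ii) are replaced by a shooting argument for a first-order ODE. For Theorem~\ref{thm:constant} we use the instability of the bubble to remove it by a perturbation of the initial data, in the spirit of generic mean curvature flow~\cite{ColdingMinicozzi}.

Section~\ref{sec:prelim} fixes notation and lists the linear estimates that we use. Sections~\ref{sec:torus} and~\ref{sec:threshold} construct the two families of self-similar solutions, and Section~\ref{sec:localization} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:threshold}. Theorem~\ref{thm:constant} is proved in Section~\ref{sec:constant}. The appendix contains an estimate for the Ornstein--Uhlenbeck operator.

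\section{Preliminaries}\label{sec:prelim}

For a map of the form \eqref{eq:symmetric}, let $\be_r=(\cos\theta,\sin\theta,0)$, and use the subscript $s$ for the operator $r\partial_r$. Then
\begin{equation}\label{eq:symmetric-formulas}
r^2\Delta u=(f_{ss}-f)\be_r+g_{ss}\be_3,\qquad r^2u_{x^1}\times u_{x^2}=f\,(f_s\be_3-g_s\be_r).
\end{equation}
We write
\[
\bH=\big(\RR^2\times(-\infty,0]\big)\setminus\{(0,0)\},\qquad\varrho(x,t)=(|x|^2+|t|)^{\frac12},\qquad\jb{y}=(1+|y|^2)^{\frac12}.
\]
Smoothness on $\bH$ includes smoothness up to $t=0$ away from the origin. A function $F$ on $\bH$ is \emph{homogeneous of degree $p$} if $F(\mu x,\mu^2t)=\mu^pF(x,t)$ for all $\mu>0$.

\begin{defi}\label{defi:self-similar}
A \emph{self-similar solution} for $H$ is a smooth map $U:\bH\to\RR^3$ which satisfies the differential equation in \eqref{eq:H-flow}, has $\nabla U(\cdot,0)\not\equiv0$, and obeys
\[
U(\mu x,\mu^2t)=M_{\log\mu}(U(x,t))\quad\text{for all }\mu>0,
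\]
where $(M_s)_{s\in\RR}$ is a one-parameter group of rigid motions of $\RR^3$ with $H\circ M_s=H$.
\end{defi}
For such $U$, the function $|\nabla^i\partial_t^lU|$ is homogeneous of degree $-i-2l$ when $i+l\geq1$. It is therefore bounded by $C\varrho^{-i-2l}$.

We use the following standard facts; see \cite{LSU,Lunardi} for (P1) and (P2), and \cite{LionsMalgrange} for (P3). Here $\Omega$ is either $\RR^2$ or $\bB$. In the second case $w$ is assumed to vanish on $\partial\bB$.
\begin{enumerate}
\item[(P1)] Let $0<\tau\leq1$, let $F$ be bounded, and let $w_0\in C^1$ be bounded with bounded gradient. The bounded solution of $w_t-\Delta w=F$ on $\Omega\times(0,\tau^2)$ with initial value $w_0$ satisfies
\[
\|w\|_\infty\leq\|w_0\|_\infty+\tau^2\|F\|_\infty,\qquad\|\nabla w\|_\infty\leq C\big(\|\nabla w_0\|_\infty+\tau\|F\|_\infty\big).
\]
For $t\geq\tau^2/4$, the last quantity also bounds a H\"older seminorm of $\nabla w$ in $(x,t)$, scaled by $\tau$.
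\item[(P2)] If $0<r\leq1$ and $|w_t-\Delta w|\leq A(r^{-1}|\nabla w|+r^{-2}|w|)+|F|$ on the set $P=(\bB_r(x_0)\cap\Omega)\times(t_0-r^2,t_0]$, then
\[
(|w|+r|\nabla w|)(x_0,t_0)\leq C_A\big(r^{-2}\|w\|_{L^2(P)}+r^2\|F\|_{L^\infty(P)}\big).
\]
Also, a solution of a system $w_t-\Delta w=G(x,t,w,\nabla w)$ with smooth $G$ is smooth, up to the top and the lateral boundary of a cylinder, wherever $w$ and $\nabla w$ are locally bounded.
\item[(P3)] If $|w_t-\Delta w|\leq A|\nabla w|$ on $\bB\times(0,t_1]$, $w\in C^0([0,t_1];L^2)$ and $w(\cdot,t_1)=0$, then $w\equiv0$.
\end{enumerate}

\section{Self-similar solutions for nearly constant \texorpdfstring{$H$}{H}}\label{sec:torus}

The goal of this section is the following result.

\begin{prop}\label{prop:torus}
Given $k\in\NN$ and $\eta>0$, there exists $H\in C^\infty(\RR^3)$, with $H-1$ compactly supported and $\|H-1\|_{C^k}<\eta$, which admits a bounded self-similar solution.
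\end{prop}

We begin with the equation from which the Laplacian has been removed. Let $J_0,J_1$ be the Bessel functions, let $j$ be the first positive zero of $J_0$, and let $\bD=\{v\in\RR^2\ |\ |v|\leq j\}$. Recall that $J_0'=-J_1$ and $(fJ_1(f))'=fJ_0(f)$. In particular $J_1(|v|)/|v|$ is smooth and positive on $\bD$. Define
\[
\Theta:\bD\times\RR\to\bH,\qquad\Theta(v,g)=\Big(2e^{\frac g2}\Big(\frac{J_1(|v|)}{|v|}\Big)^{\frac12}v,\ -e^gJ_0(|v|)\Big).
\]

\begin{lemm}\label{lemm:inviscid}
The map $\Theta$ is a diffeomorphism. Its inverse $V=(v,g):\bH\to\RR^3$ satisfies
\[
V(\mu x,\mu^2t)=V(x,t)+2\log\mu\,\be_3,\qquad V_t=-2V_{x^1}\times V_{x^2}.
\]
As $x\to0$,
\begin{equation}\label{eq:tip}
v=\frac{x}{\sqrt{-2t}}+O(|x|^3),\qquad g=\log(-t)-\frac{|x|^2}{8t}+O(|x|^4).
\end{equation}
\end{lemm}
\begin{proof}
Put $f=|v|$, $p=|x|^2=4e^gfJ_1(f)$ and $\sigma=-t=e^gJ_0(f)$. The Jacobian of $(f,g)\mapsto(p,\sigma)$ is
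\[
d=4e^{2g}f\,(J_0^2+J_1^2),
\]
which is positive for $0<f\leq j$. The ratio $p/\sigma=4fJ_1/J_0$ has derivative $4f(J_0^2+J_1^2)/J_0^2$, so it increases from $0$ to $\infty$ on $[0,j)$. Hence $\Theta$ is bijective. Its differential is invertible also at $v=0$, because $J_0(f)=1-f^2/4+O(f^4)$ and $J_1(f)/f=\frac12+O(f^2)$. These expansions give \eqref{eq:tip}, and the scaling law is clear.

Next, $p_f=4f\sigma_g$ and $p_g=-4f\sigma_f$. Inverting the Jacobian matrix, we get
\[
f_\sigma=-\frac{p_g}{d}=\frac{4f\sigma_f}{d}=-4fg_p,\qquad g_\sigma=\frac{p_f}{d}=\frac{4f\sigma_g}{d}=4ff_p .
\]
That is, $r^2f_t=2fg_s$ and $r^2g_t=-2ff_s$. By \eqref{eq:symmetric-formulas} this is the asserted equation.
\end{proof}

Next we bend the cylinder. For $a=(a_1,a_2)$ near $(1,1)$ and small $\ep>0$, let
\[
\iota(v,g)=\big((\ep^{-1}+a_1v^1)\cos\ep g,\ a_2v^2,\ (\ep^{-1}+a_1v^1)\sin\ep g\big).
\]
On $2\bD\times\RR$ this is a covering map onto a solid torus. If $\bR(\vartheta)$ is the rotation about the $y^2$-axis that takes $\be_1$ to $(\cos\vartheta,0,\sin\vartheta)$, then
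\begin{equation}\label{eq:d-iota}
\iota(v,g+h)=\bR(\ep h)\iota(v,g),\qquad d\iota=\bR(\ep g)\diag(a_1,a_2,1+\ep a_1v^1).
\end{equation}
Set $P=\iota\circ V$ and $N=P_{x^1}\times P_{x^2}$, so that $N\neq0$ on $\bH$. With summation over repeated indices, define coefficients $b,h,\Gamma,A$ by
\begin{equation}\label{eq:coefficients}
P_t=b^iP_{x^i}-2hN,\qquad P_{x^ix^l}=\Gamma^n_{il}P_{x^n}+A_{il}N .
\end{equation}
The functions $b,\Gamma$ are homogeneous of degree $-1$, and $h,A$ are homogeneous of degree $0$. By \eqref{eq:d-iota}, all four depend smoothly on the point of $\bH$ and on $(a,\ep)$, up to and including $\ep=0$. There they become the corresponding coefficients of the map $\diag(a_1,a_2,1)V$. By Lemma~\ref{lemm:inviscid}, $b=0$ and $h=1$ when $(a,\ep)=((1,1),0)$.

From now on we take $a_i=1+\ep\alpha_i$, with $\alpha=(\alpha_1,\alpha_2)$ to be determined. Then $b=\ep Y$, where $Y$ is smooth in $(\alpha,\ep)$, and
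\begin{equation}\label{eq:Y}
Y|_{\ep=0}=\beta_0+\alpha_1\beta_1+\alpha_2\beta_2,\qquad\beta_0=\frac{\partial b}{\partial\ep},\quad\beta_i=\frac{\partial b}{\partial a_i},
\end{equation}
the derivatives being taken at $(a,\ep)=((1,1),0)$. We need the differentials of $\beta_1$ and $\beta_2$ at the tip. For the map $\diag(a_1,a_2,1)V$ at $t=-1$, the expansion \eqref{eq:tip} gives, with no summation,
\[
P_t\cdot P_{x^i}=\tfrac14(a_i^2-1)x^i+O(|x|^3),\qquad P_{x^i}\cdot P_{x^l}=\tfrac12a_i^2\delta_{il}+O(|x|^2).
\]
Hence $b^i=\frac12(1-a_i^{-2})x^i+O(|x|^3)$, and therefore
\begin{equation}\label{eq:beta}
\nabla\beta_1(0,-1)=\diag(1,0),\qquad\nabla\beta_2(0,-1)=\diag(0,1).
\end{equation}

We look for a solution of the form $u(x,t)=P(\varphi(x,t),t)$. Evaluating $P$, $N$ and the coefficients at $(\varphi,t)$, we find from \eqref{eq:coefficients} that $u_{x^1}\times u_{x^2}=(\det\nabla\varphi)N$ and
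\[
u_t-\ep\Delta u=\big(\varphi^n_t-\ep\Delta\varphi^n+\ep Y^n-\ep\Gamma^n_{il}\nabla\varphi^i\cdot\nabla\varphi^l\big)P_{x^n}-\big(2h+\ep A_{il}\nabla\varphi^i\cdot\nabla\varphi^l\big)N .
\]
Thus, if $\det\nabla\varphi\neq0$ and
\begin{equation}\label{eq:tangential}
\varphi_t-\ep\Delta\varphi=\ep\,\Gamma(\varphi,t)(\nabla\varphi,\nabla\varphi)-\ep\,Y(\varphi,t),
\end{equation}
then
\begin{equation}\label{eq:normal}
u_t-\ep\Delta u=-2\widehat H\,u_{x^1}\times u_{x^2},\qquad\widehat H:=\frac{h+\frac\ep2A_{il}\nabla\varphi^i\cdot\nabla\varphi^l}{\det\nabla\varphi}.
\end{equation}

\begin{lemm}\label{lemm:tangential}
Given $m\geq2$, there is $K>0$ such that for all sufficiently small $\ep>0$ the following holds. For some $\alpha$ with $|\alpha|\leq K$, equation \eqref{eq:tangential} has a smooth solution $\varphi:\bH\to\RR^2$, homogeneous of degree $1$, with
\begin{equation}\label{eq:phi-estimate}
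|\nabla^i(\varphi-x)|\leq\ep^{\frac14}\varrho^{1-i}\quad\text{for }0\leq i\leq m+1 .
\end{equation}
\end{lemm}
\begin{proof}
We write $\varphi(x,t)=\sqrt{-t}\,\Phi(x/\sqrt{-t})$ and $\Phi(y)=y+\Psi(y)$, and evaluate all coefficients at $t=-1$. With $\alpha\cdot\beta=\alpha_1\beta_1+\alpha_2\beta_2$, equation \eqref{eq:tangential} becomes
\begin{equation}\label{eq:profile}
L_\ep\Psi:=-\ep\Delta\Psi+\tfrac12(y\cdot\nabla\Psi-\Psi)=\ep\big(\cR(\Psi,\alpha)-\alpha\cdot\beta\big),
\end{equation}
where
\[
\cR(\Psi,\alpha)=\Gamma(\Phi)(\nabla\Phi,\nabla\Phi)-Y(\Phi)+\alpha\cdot\beta(y).
\]
We work with maps $\RR^2\to\RR^2$ that commute with the reflection $(y^1,y^2)\mapsto(y^1,-y^2)$. The vector fields $\beta_i$ have this symmetry, and $\cR$ preserves it, because $P$ intertwines this reflection with the reflection of $\RR^3$ in the plane $\{y^2=0\}$. Let $X_{m+1}$ and $Y_m$ be the Banach spaces of such maps, of class $C^{m+1}$ and $C^m$, with norms
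\begin{equation}\label{eq:XY}
\|\Psi\|_{X_{m+1}}=\sum_{i\leq m+1}\sup\,\jb{y}^{i-1}|\nabla^i\Psi|,\qquad\|F\|_{Y_m}=\sum_{i\leq m}\sup\,\jb{y}^{i+1}|\nabla^iF|.
\end{equation}

By homogeneity, the $i$-th derivatives of $\Gamma$ and $Y$ are $O(\jb{y}^{-1-i})$ for every $i$, and the same is true after differentiating in the parameters. Suppose that $\|\Psi\|_{X_{m+1}}\leq\ep^{1/4}$ and $|\alpha|\leq K$. Then $\jb{\Phi(y)}$ is comparable to $\jb{y}$. Moreover, by \eqref{eq:Y},
\[
\cR(0,\alpha)=\Gamma|_{\ep=0}(I,I)-\beta_0+O_K(\ep),\qquad\partial_{\alpha_i}\cR(\Psi,\alpha)=\beta_i(y)-\beta_i(\Phi)+O_K(\ep)\quad\text{in }Y_m .
\]
The chain rule therefore gives, for $\ep$ small depending on $K$,
\begin{equation}\label{eq:R-bounds}
\begin{aligned}
\|\cR(\Psi,\alpha)\|_{Y_m}&\leq C_0,\\
\|\cR(\Psi,\alpha)-\cR(\Psi',\alpha')\|_{Y_m}&\leq C_K\big(\|\Psi-\Psi'\|_{X_{m+1}}+\ep^{\frac14}|\alpha-\alpha'|\big),
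\end{aligned}
\end{equation}
with $C_0$ independent of $K$ and $\ep$.

Let $\gamma_\ep$ be the centered Gaussian probability measure with covariance $2\ep I$. For $F\in Y_m$ the matrix $\int\nabla F\,d\gamma_\ep$ is diagonal, by symmetry. By \eqref{eq:beta}, for small $\ep$ there is thus a unique $\mathbf a(F)\in\RR^2$ such that
\[
\int\nabla\big(F-\mathbf a(F)\cdot\beta\big)\,d\gamma_\ep=0 .
\]
It is linear in $F$ and satisfies $|\mathbf a(F)|\leq C_1\|F\|_{Y_m}$. Lemma~\ref{lemm:OU} provides a right inverse $T_\ep$ of $L_\ep$ on maps with $\int\nabla F\,d\gamma_\ep=0$, whose norm from $Y_m$ to $X_{m+1}$ is at most $C\ep^{-1/2}$. Take $K=C_0C_1$ and consider
\[
(\Psi,\alpha)\longmapsto\Big(\ep\,T_\ep\big(\cR-\mathbf a(\cR)\cdot\beta\big),\ \mathbf a(\cR)\Big),\qquad\cR=\cR(\Psi,\alpha).
\]
The first component has norm at most $C\ep^{1/2}$, so this map preserves the set where $\|\Psi\|_{X_{m+1}}\leq\ep^{1/4}$ and $|\alpha|\leq K$. By \eqref{eq:R-bounds}, its Lipschitz constant for the norm $\|\Psi\|_{X_{m+1}}+\ep^{1/4}|\alpha|$ is at most $C\ep^{1/4}$. For small $\ep$ it has a fixed point, which solves \eqref{eq:profile}.

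This gives $\varphi$ and \eqref{eq:phi-estimate} for $t<0$. By \eqref{eq:phi-estimate}, $\varrho(\varphi(x,t),t)$ is comparable to $\varrho(x,t)$. Hence near any point of $\bH$ the coefficients of \eqref{eq:tangential} are evaluated on a compact subset of $\bH$, and $\varphi$ extends smoothly to $\bH$ by (P2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torus}]
Apply Lemma~\ref{lemm:tangential} with $m=2k+2$. Equation \eqref{eq:tangential} expresses time derivatives of $\varphi$ through space derivatives. Thus \eqref{eq:phi-estimate} implies that $\varphi\to x$ in $C^{k+1}$ on compact subsets of $\bH$ as $\ep\to0$. Consequently the function $\widehat H$ in \eqref{eq:normal}, which is homogeneous of degree $0$, tends to $1$ in $C^k$ on compact subsets of $\bH$.

Each $\varphi(\cdot,t)$ differs from the identity by a map with Lipschitz constant less than $\frac12$. This includes $t=0$, if we set $\varphi(0,0)=0$. Hence $\Xi(x,t)=(\varphi(x,t),t)$ is a diffeomorphism of $\bH$ that commutes with the parabolic dilations. The function $\widehat H\circ\Xi^{-1}\circ\Theta$ on $\bD\times\RR$ is therefore independent of $g$. Call it $h_\ep(v)$. It is smooth on the closed disk $\bD$, and $h_\ep\to1$ in $C^k(\bD)$.

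Using a fixed extension operator~\cite{Seeley} and a cutoff, extend $h_\ep$ smoothly to $2\bD$ so that it equals $1$ near the boundary and still tends to $1$ in $C^k$. Define $H_\ep(\iota(v,g))=h_\ep(v)$ on $\iota(2\bD\times\RR)$, and $H_\ep=1$ elsewhere. This function is well defined, smooth, and invariant under the rotations $\bR(\vartheta)$. Also $\|H_\ep-1\|_{C^k(\RR^3)}\to0$, since the derivatives of $v$, as a function on the torus, are bounded uniformly in $\ep$.

The map $u=\iota\circ V\circ\Xi$ is bounded, has $\nabla u\neq0$ on $\bH$, and satisfies $H_\ep(u)=\widehat H$ and $u(\mu x,\mu^2t)=\bR(2\ep\log\mu)u(x,t)$. By \eqref{eq:normal},
\[
U(x,t)=\ep^{-1}u(x,t/\ep)
\]
is a self-similar solution for $H(y)=H_\ep(\ep y)$. Finally $\|H-1\|_{C^k}\leq\|H_\ep-1\|_{C^k}<\eta$ when $\ep$ is small.
\end{proof}

\section{Self-similar solutions near the isoperimetric threshold}\label{sec:threshold}

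\begin{prop}\label{prop:threshold}
Given $\eta>0$, there is a smooth vector field $Q$ on $\RR^3$, independent of $y^3$ and supported in a cylinder about the $y^3$-axis, such that $\sup|Q|\leq1+\eta$ and $H=\frac12\Div Q$ admits a self-similar solution.
\end{prop}
\begin{proof}
\textbf{Step 1: Reduction to an ODE.}
For $\delta\in(0,1)$ and $\kappa>0$ we try
\begin{equation}\label{eq:ansatz}
U(x,t)=\Big(\frac{x}{\sqrt{|x|^2-4\delta t}},\ \frac\kappa2\log(|x|^2-4\delta t)+G(z)\Big),\qquad z=\frac{|x|^2}{|x|^2-4\delta t}\in[0,1].
\end{equation}
If $G\in C^\infty([0,1])$, then $U$ is smooth on $\bH$, $\nabla U(\cdot,0)\neq0$, and $U(\mu x,\mu^2t)=U(x,t)+\kappa\log\mu\,\be_3$. In the notation of \eqref{eq:symmetric-formulas} we have $f=\sqrt z$ and $z_s=2z(1-z)$, so that
\[
f_s=f(1-z),\qquad f_{ss}-f=f(3z^2-4z),\qquad g_s=q(z):=\kappa z+2z(1-z)G'(z).
\]
Every $q\in C^\infty([0,1])$ with $q(0)=0$ and $q(1)=\kappa$ comes from a smooth $G$. Differentiating the scaling law gives $r^2U_t=\frac{2\delta z}{1-z}(U_s-\kappa\be_3)$.

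Let $H$ be a function of $z=(y^1)^2+(y^2)^2$. By \eqref{eq:symmetric-formulas}, the $\be_r$ and $\be_3$ components of the flow equation are
\[
Hq=\omega(z):=(2+\delta)z-\tfrac32z^2,\qquad q'=H+\frac{\delta(q-\kappa)}{(1-z)^2}.
\]
It therefore suffices to find $\kappa$ and a solution $q\in C^\infty([0,1])$ of
\begin{equation}\label{eq:ODE}
q'=\frac{\omega}{q}+\frac{\delta(q-\kappa)}{(1-z)^2},\qquad q(0)=0,\quad q'(0)>0,\quad q(1)=\kappa,\quad q>0\text{ on }(0,1],
\end{equation}
and then to set $H=\omega/q$ for $z\leq1$.

\medskip\noindent\textbf{Step 2: Shooting.}
Let $\delta\in[0,1)$ and $\kappa\in[0,2]$. In terms of $p=q/z$, the equation reads
\[
zp'=-p+\frac{2+\delta-\frac32z}{p}+\frac{\delta(zp-\kappa)}{(1-z)^2}.
\]
At $z=0$, the right-hand side vanishes at the positive root $p_0$ of $p^2+\delta\kappa p=2+\delta$, and its derivative in $p$ there is negative. By the Briot--Bouquet theorem~\cite{Hille}, there is a unique solution that is analytic at $0$ with $p(0)=p_0$, and it depends continuously on $(\delta,\kappa)$. The corresponding $q$ extends to $[0,1)$. Indeed, it cannot return to zero because $\omega>0$ on $(0,1]$, and it cannot blow up because the equation has linear growth for large $q$.

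Fix $\delta>0$, and put $I(z)=2\int_z^1\omega$, so that $I(0)=1+\delta$. Consider the relatively open subsets of $[0,2]$
\[
\mathcal A_+=\{\kappa\ |\ q>\kappa\text{ somewhere on }[0,1)\},\qquad\mathcal A_-=\{\kappa\ |\ \kappa^2-q^2-I>0\text{ somewhere on }[0,1)\}.
\]
We have $0\in\mathcal A_+$ and $2\in\mathcal A_-$. Once $q$ reaches $\kappa$ at some $z>0$, it stays above $\kappa$. As long as $q\leq\kappa$, we have $(q^2)'\leq2\omega$, so $\kappa^2-q^2-I$ is non-decreasing. Hence $\mathcal A_+$ and $\mathcal A_-$ are disjoint, and some $\kappa\in(0,2)$ lies in neither. For this $\kappa$,
\begin{equation}\label{eq:squeeze}
\kappa^2-I(z)\leq q(z)^2\leq\kappa^2\quad\text{on }[0,1).
\end{equation}
In particular $q$ is continuous on $[0,1]$, with $q(1)=\kappa$.

To see that $q$ is smooth at $z=1$, put $\zeta=1-z$ and regard $H=\omega/q$ as a function of $\zeta$. In the variable $\xi=\delta/\zeta$, equation \eqref{eq:ODE} is $\frac{d}{d\xi}(q-\kappa)=(q-\kappa)+\delta^{-1}\zeta^2H$. Since $q$ is bounded, integration from $\xi=\infty$ yields
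\[
\frac{\delta(q-\kappa)}{\zeta^2}=-\int_0^\infty\frac{e^{-s}}{(1+s\zeta/\delta)^2}\,H\Big(\frac{\zeta}{1+s\zeta/\delta}\Big)\,ds .
\]
If $q$ is of class $C^i$ up to $\zeta=0$, then so is the right-hand side, and then so is $q'$ by \eqref{eq:ODE}. By induction $q\in C^\infty([0,1])$. Thus $H=\omega/q$ is smooth on $[0,1]$.

\medskip\noindent\textbf{Step 3: The limit $\delta\to0$.}
For $\delta=0$ the solution is $q_0=z\sqrt{2-z}$, whatever the value of $\kappa$. Hence $q/z\to q_0/z$ uniformly on $[0,z_0]$ as $\delta\to0$, for each $z_0<1$. By \eqref{eq:squeeze} we have $q(z_0)^2\leq\kappa^2\leq1+\delta$, so $\kappa\to1$. Using \eqref{eq:squeeze} again on $[z_0,1]$, we conclude that $q/z\to q_0/z$ uniformly on $[0,1]$. Therefore $H\to q_0'$ uniformly on $[0,1]$.

For $z=(y^1)^2+(y^2)^2\leq1$, define
\[
Q(y)=\Big(\frac1z\int_0^zH\Big)\,(y^1,y^2,0).
\]
This field is smooth and $\Div Q=2H$. As $\delta\to0$, $|Q|$ converges uniformly to $q_0/\sqrt z=\sqrt{z(2-z)}\leq1$. Choose $\delta$ so that $|Q|<1+\eta$. Then extend the coefficient of $Q$ smoothly past $z=1$, and cut it off so close to $z=1$ that this bound persists.
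\end{proof}

\section{Self-similar blow-up with Dirichlet boundary condition}\label{sec:localization}

Throughout this section $H$ is smooth, $H$, $\nabla H$ and $\nabla^2H$ are bounded, and $U$ is a self-similar solution for $H$. We write $e^{s\mathsf A}$ for the linear part of $M_s$, so $\mathsf A$ is a skew-symmetric matrix. The linearization of the flow at a map $u$ is
\[
\cP_uw=w_t-\Delta w-\cB_uw,
\]
where
\[
\cB_uw=-2H(u)(u_{x^1}\times w_{x^2}+w_{x^1}\times u_{x^2})-2(\nabla H(u)\cdot w)\,u_{x^1}\times u_{x^2}.
\]
In particular $|\cB_Uw|\leq C(\varrho^{-1}|\nabla w|+\varrho^{-2}|w|)$. Given $\gamma\in(0,1)$ and $\tau\in(0,1]$, we set $\brho=\min\{\varrho,\tau\}$ and use, on the time interval $[-\tau^2,0)$, the norms
\begin{equation}\label{eq:norms}
\|w\|=\sup\,(\brho/\tau)^{-\gamma}\big(|w|+\brho|\nabla w|\big),\qquad\|F\|_*=\esssup\,(\brho/\tau)^{-\gamma}\brho^{\,2}|F|.
\end{equation}
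Here $w$ and $\nabla w$ are continuous, and the linear equations below are understood in the strong sense. We first construct a right inverse of $\cP_U$. The initial value of the solution is not prescribed.

\begin{lemm}\label{lemm:right-inverse}
There exist $\gamma\in(0,1)$ and $C>0$ such that, for each $\tau\in(0,1]$, there is a linear map $F\mapsto w$ with $\cP_Uw=F$ on $\RR^2\times(-\tau^2,0)$ and $\|w\|\leq C\|F\|_*$.
\end{lemm}
\begin{proof}
By the self-similarity of $U$ it suffices to treat $\tau=1$. We normalize $\|F\|_*=1$.

\medskip\noindent\textbf{Step 1: Choice of the initial value.}
Let $t=-e^{-\sigma}$, $y=e^{\sigma/2}x$, and $w(x,t)=e^{-\sigma\mathsf A/2}Z(y,\sigma)$. The equation $\cP_Uw=F$ becomes
\[
Z_\sigma=\cL Z+G,\qquad\cL=\Delta-\tfrac12y\cdot\nabla+\tfrac12\mathsf A+\cB_U|_{t=-1},\qquad G=e^{-\sigma}e^{\sigma\mathsf A/2}F .
\]
Since $\brho\geq|t|^{1/2}$, we have $|G|\leq e^{-\gamma\sigma/2}$.

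On $\mathcal H=L^2(e^{-|y|^2/4}dy)$, the operator $\Delta-\frac12y\cdot\nabla$ is self-adjoint with compact resolvent, and the rest of $\cL$ is a first-order operator with bounded coefficients. Thus $\cL$ has compact resolvent and generates an analytic semigroup. Fix $\gamma\in(0,1)$ such that no eigenvalue of $\cL$ has real part $-\gamma/2$. Let $\Pi$ be the spectral projection for the finitely many eigenvalues with larger real part. For some $\nu>0$ and all $\sigma\geq0$,
\[
\|e^{\sigma\cL}(1-\Pi)\|_{\mathcal H\to\mathcal H}\leq Ce^{-(\frac\gamma2+\nu)\sigma},\qquad\|e^{-\sigma\cL}\Pi\|_{\mathcal H\to\mathcal H}\leq Ce^{(\frac\gamma2-\nu)\sigma}.
\]
By density there is a finite-dimensional space $\mathcal V\subset C_c^\infty(\RR^2;\RR^3)$ that $\Pi$ maps isomorphically onto its range. Let $Z_0\in\mathcal V$ be determined by
\[
\Pi Z_0=-\int_0^\infty e^{-s\cL}\Pi G(s)\,ds .
\]
Let $w$ be the solution of $\cP_Uw=F$ with $w(\cdot,-1)=Z_0$. On each interval $[-1,t_*]$ with $t_*<0$, the coefficients and $F$ are bounded. So by (P1), $w$ exists and $|w|+|\nabla w|\leq C_{t_*}$ there. Duhamel's formula gives
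\[
Z(\sigma)=e^{\sigma\cL}(1-\Pi)Z_0+\int_0^\sigma e^{(\sigma-s)\cL}(1-\Pi)G(s)\,ds-\int_\sigma^\infty e^{(\sigma-s)\cL}\Pi G(s)\,ds,
\]
whence $\|Z(\sigma)\|_{\mathcal H}\leq Ce^{-\gamma\sigma/2}$. By (P2), $|Z|+|\nabla Z|\leq C_Ke^{-\gamma\sigma/2}$ on $\{|y|\leq2K\}$, for every $K\geq1$. In the original variables, we have shown that
\begin{equation}\label{eq:inner}
|w|+\brho|\nabla w|\leq C_K\brho^{\,\gamma}\quad\text{on }\mathcal G_K:=\{|x|\leq2K|t|^{\frac12}\}\cup\{t\leq-K^{-2}\}.
\end{equation}

\noindent\textbf{Step 2: The outer region.}
Fix $t_*<0$, and let $\mathbf m<\infty$ be the supremum of $\brho^{-\gamma}(|w|+\brho|\nabla w|)$ over $t\leq t_*$. Take $(x_1,t_1)\notin\mathcal G_K$ with $t_1\leq t_*$, and let $r=\min\{|x_1|,1\}$. Then $|t_1|<(r/K)^2$. On the cylinder
\[
\bB_{r/2}(x_1)\times[-(r/K)^2,t_1]
\]
we have $r/2\leq\brho\leq2r$, and the bottom of this cylinder lies in $\mathcal G_K$. Let $\zeta$ be a standard cutoff in $\bB_{r/2}(x_1)$ that equals $1$ near $x_1$. Then $|(\partial_t-\Delta)(\zeta w)|\leq C(1+\mathbf m)r^{\gamma-2}$ on the cylinder, with $C$ independent of $K$. Applying (P1) on a time interval of length at most $(r/K)^2$, and using \eqref{eq:inner} on the bottom, we obtain
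\[
(|w|+r|\nabla w|)(x_1,t_1)\leq C_Kr^\gamma+CK^{-1}(1+\mathbf m)r^\gamma .
\]
Together with \eqref{eq:inner}, this gives $\mathbf m\leq C_K+CK^{-1}\mathbf m$. We fix $K$ large, absorb the last term, and let $t_*\to0$.
\end{proof}

\begin{prop}\label{prop:localization}
Let $\gamma$ be as above, let $\chi\in C^\infty(\partial\bB;\RR^3)$, and let $S=\{x_1,\dots,x_n\}\subset\bB$. There exist $T,d,C>0$ and a solution $u\in C^\infty(\overline{\bB}\times[-T,0))$ of the $H$-surface flow with boundary values $\chi$, which extends smoothly to $(\overline{\bB}\times[-T,0])\setminus(S\times\{0\})$ and satisfies
\begin{equation}\label{eq:asymptotics}
|u(x_i+x,t)-U(x,t)|+\varrho\,|\nabla u(x_i+x,t)-\nabla U(x,t)|\leq C\varrho^\gamma
\end{equation}
for $|x|<d$, $-T\leq t<0$ and $1\leq i\leq n$.
\end{prop}
\begin{proof}
Choose $d$ so that the disks $\overline{\bB_{4d}(x_i)}$ are disjoint and contained in $\bB$. Let $\zeta_i$ be a cutoff in $\bB_{4d}(x_i)$ that equals $1$ on $\bB_{3d}(x_i)$. Let $\widehat\chi$ be a smooth extension of $\chi$ to $\overline{\bB}$, and set
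\[
\tilde u(x,t)=\sum_i\zeta_i(x)U(x-x_i,t)+\Big(1-\sum_i\zeta_i(x)\Big)\widehat\chi(x).
\]
The error $\cE=\tilde u_t-\Delta\tilde u+2H(\tilde u)\tilde u_{x^1}\times\tilde u_{x^2}$ is bounded on $\bB\times[-1,0)$ and vanishes on the disks $\bB_{3d}(x_i)$. For $\tau<d$ we use the norms \eqref{eq:norms} on $\bB\times[-\tau^2,0)$, now with $\brho=\min\{\tau,\min_i\varrho(x-x_i,t)\}$. All constants below are independent of $\tau$. We have $\|\cE\|_*\leq C\tau^2$ and $|\nabla\tilde u|\leq C/\brho$.

We claim that, for small $\tau$, the operator $\cP_{\tilde u}$ has a right inverse $\mathcal T$ of norm at most $C$, with values in maps that vanish on $\partial\bB$. Given $F$, let $F_i$ be its restriction to $\bB_{2d}(x_i)$, extended by zero, and let $F_0=F-\sum_{i\geq1}F_i$. For $i\geq1$, let $w_i$ be the solution given by Lemma~\ref{lemm:right-inverse}, translated to $x_i$, with right-hand side $F_i$. Let $w_0$ solve $(\partial_t-\Delta)w_0=F_0$ in $\bB$ with zero initial and boundary values. By (P1), $|w_0|+\tau|\nabla w_0|\leq C\|F\|_*$.

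For $i\geq1$ choose a cutoff $\psi_i$ in $\bB_{3d}(x_i)$ that equals $1$ on $\bB_{2d}(x_i)$. Choose $\psi_0$ to vanish on $\bigcup_i\bB_d(x_i)$ and to equal $1$ outside $\bigcup_i\bB_{2d}(x_i)$. Then $w=\sum_{i\geq0}\psi_iw_i$ vanishes on $\partial\bB$ and satisfies $\|w\|\leq C\|F\|_*$. The difference $\cP_{\tilde u}w-F$ consists of commutators with the $\psi_i$ and of the term $-\cB_{\tilde u}(\psi_0w_0)$. These are supported outside $\bigcup_i\bB_d(x_i)$, where $\brho=\tau$ and $|\nabla\tilde u|\leq C$, and they are bounded by $C\tau^{-1}\|F\|_*$. Hence
\[
\|\cP_{\tilde u}w-F\|_*\leq C\tau\|F\|_* ,
\]
and the claim follows by a Neumann series.

The map $\tilde u+w$ solves the flow if and only if $\cP_{\tilde u}w=-\cE-\cN(w)$, where $\cN(w)$ is the remainder in the first-order Taylor expansion of $2H(u)u_{x^1}\times u_{x^2}$ at $\tilde u$. Since $|\nabla\tilde u|\leq C/\brho$ and $\brho\leq\tau$, we have
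\[
\|\cN(w)-\cN(w')\|_*\leq C(\|w\|+\|w'\|)\|w-w'\|\quad\text{when }\|w\|,\|w'\|\leq1 .
\]
For small $\tau$, the map $w\mapsto-\mathcal T(\cE+\cN(w))$ is therefore a contraction on a ball of radius $C\tau^2$. Let $w$ be its fixed point and $u=\tilde u+w$. Away from $S\times\{0\}$, both $u$ and $\nabla u$ are locally bounded, so by (P2) $u$ is smooth on $(\overline{\bB}\times(-\tau^2,0])\setminus(S\times\{0\})$. The bound on $\|w\|$ gives \eqref{eq:asymptotics}, and we take $T=\tau^2/2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:threshold}]
Take $H$ and $U$ from Proposition~\ref{prop:torus} or Proposition~\ref{prop:threshold}, respectively, and apply Proposition~\ref{prop:localization}. We keep the singular time at $t=0$, as the statements follow by a translation in time. In the first case $U$ is bounded, and (a) follows from \eqref{eq:asymptotics}.

By homogeneity, $\sup_x|\nabla U(x,t)|=c_0|t|^{-1/2}$ with $0<c_0<\infty$, and the supremum is attained where $|x|\leq C|t|^{1/2}$. The error in the gradient in \eqref{eq:asymptotics} is $O(|t|^{(\gamma-1)/2})$. This proves (b).

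For (c), note that $|\nabla u(x_i+x,t)|^2=|\nabla U(x,t)|^2+O(\varrho^{\gamma-2})$, and that the error has bounded integral in $x$. The energy of $U(\cdot,t)$ on $\{|x|^2\leq|t|\}$ is constant. Outside this disk,
\[
|\nabla U(x,t)|^2=|\nabla U(x,0)|^2+O(|t||x|^{-4}),
\]
and $|\nabla U(\cdot,0)|$ is homogeneous of degree $-1$. Therefore
\[
D(u(\cdot,t))=\frac n4\Big(\int_{\partial\bB}|\nabla U(\cdot,0)|^2\Big)\log\frac1{|t|}+O(1).
\]
The same comparison at $t=0$ shows that $u(\cdot,0)$ has infinite energy near each $x_i$.

Finally, $U$ is not independent of $t$, since $\nabla U(\cdot,0)$ is unbounded. So there are $t'<t''<0$ and $R>0$ such that $U(\cdot,t')\neq U(\cdot,t'')$ on $\bB_R$. By scaling and \eqref{eq:asymptotics}, for all small $\mu$,
\[
c\mu^2\leq\int_{\bB_{\mu R}(x_1)}|u(x,\mu^2t'')-u(x,\mu^2t')|^2\,dx\leq\mu^2(t''-t')\int_{\mu^2t'}^{\mu^2t''}\!\!\int_{\bB}|u_t|^2\,dxdt ,
\]
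where $c>0$ is independent of $\mu$. Summing over infinitely many disjoint time intervals completes the proof of (d).
\end{proof}

\section{Generic singularities for constant \texorpdfstring{$H$}{H}}\label{sec:constant}

In this section $H\equiv1$ and $\chi=0$. We write $u(t)$ for $u(\cdot,t)$, and $\jb{\cdot,\cdot}$ and $\|\cdot\|_2$ for the inner product and norm of $L^2$. By (P1) and the contraction principle, each $u_0\in\cX$ gives a unique maximal solution $u\in C^0([0,T(u_0));\cX)$, smooth for $t>0$. If $\|\nabla u_0\|_\infty\leq\lambda^{-1}$ and $\lambda\leq1$, then
\begin{equation}\label{eq:local-existence}
T(u_0)>c\lambda^2,\qquad\|\nabla u(t)\|_\infty\leq C\lambda^{-1}\quad\text{for }t\leq c\lambda^2 .
\end{equation}
The function $T(\cdot)$ is lower semicontinuous, and $u(t)$ depends differentiably on $u_0$ for $t<T(u_0)$.

By \eqref{eq:symmetric-formulas}, a smooth solution of \eqref{eq:H-system} on $\RR^2$ of the form \eqref{eq:symmetric} satisfies $g_s=f^2$ and $f_s^2=f^2-f^4$. If it is not constant, then up to a dilation of $\RR^2$ and a translation along the axis it is one of the two bubbles
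\[
W(x)=\frac{(\pm2x,\ |x|^2-1)}{1+|x|^2},\qquad\|\nabla W\|_\infty=\sqrt8 .
\]

\begin{lemm}\label{lemm:scale}
Suppose that $T=T(u_0)<\infty$ and $\sup_{t<T}D(u(t))<\infty$. Then there are a choice of sign in $W$ and a positive, locally Lipschitz function $\Lambda$, defined for $t$ close to $T$, such that $\Lambda^2\leq C(T-t)$ and
\begin{equation}\label{eq:scale}
|\Lambda\Lambda'|+\Lambda\,\big\|\nabla u(t)-\nabla\big(W(\cdot/\Lambda)\big)\big\|_{L^\infty(\bB)}\longrightarrow0\quad\text{as }t\to T .
\end{equation}
\end{lemm}
\begin{proof}
The isoperimetric inequality $|E-D|\leq CD^{3/2}$ (see \cite{Steffen}) shows that $E(u(t))$ is bounded. Hence $u_t\in L^2(\bB\times(0,T))$ by \eqref{eq:energy-identity}. Let $\lambda(t)=\sqrt8/\|\nabla u(t)\|_\infty$. By \eqref{eq:local-existence}, $\lambda(t)^2\leq C(T-t)$ near $T$. Call $t$ \emph{good} if $t>\lambda(t)^2$ and $\lambda\geq\lambda(t)/2$ on $[t-\lambda(t)^2,t]$. There are good times arbitrarily close to $T$, namely those at which $\lambda$ attains its running minimum.

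Let $t_i\to T$ be good times, put $\lambda_i=\lambda(t_i)$, and let $u_i(x,\sigma)=u(\lambda_ix,t_i+\lambda_i^2\sigma)$. By \eqref{eq:local-existence}, $\nabla u_i$ is uniformly bounded for $\sigma\in[-1,c']$, with $c'>0$ fixed. By (P1) it is uniformly H\"older continuous for $\sigma\in[-\frac12,c']$. The function $|\nabla u_i|^2$ is radial and has bounded integral, so it tends to zero as $|x|\to\infty$, uniformly in $i$ and $\sigma$.

Along a subsequence, $u_i-u_i(0,0)$ thus converges locally, and the gradients converge uniformly. Since $\iint|\partial_\sigma u_i|^2\to0$, the limit is independent of $\sigma$ and solves \eqref{eq:H-system}. The supremum of its gradient is $\sqrt8$, so it equals $W$ up to a constant. In particular $\|\nabla u_i(c')\|_\infty\to\sqrt8$. We may therefore apply \eqref{eq:local-existence} again, and after finitely many repetitions we find that $\nabla u_i-\nabla W\to0$ uniformly for $\sigma\in[-\frac12,1]$.

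It follows that if $t$ is good and close to $T$, then $t+\lambda(t)^2$ is less than $T$ and is good. Starting from such a time, define $t_{i+1}=t_i+\lambda(t_i)^2$. Then $t_i\to T$, because $\lambda$ is bounded below on compact subsets of $[0,T)$. By the previous paragraph, $\lambda(t_{i+1})/\lambda(t_i)\to1$, and the sign in $W$ is eventually constant. The function $\Lambda$ that interpolates the values $\lambda(t_i)$ linearly has the required properties.
\end{proof}

The linearization at $W$ is the symmetric operator
\[
\cJ w=\Delta w-2(W_{x^1}\times w_{x^2}+w_{x^1}\times W_{x^2}).
\]

\begin{lemm}\label{lemm:gap}
There are constants $\nu,R_0,C>0$ and a map $\psi\in C_c^\infty(\RR^2;\RR^3)$ of the form \eqref{eq:symmetric} such that $\jb{(\cJ-\nu)\psi,\psi}>0$, and
\[
\|w\|_{W^{1,2}}\leq C\|(\cJ-\nu)w\|_2\quad\text{for all }R\geq R_0\text{ and }w\in W^{2,2}\cap W^{1,2}_0(\bB_R).
\]
\end{lemm}
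\begin{proof}
Let $\psi=\zeta(|x|/\rho)(W-\be_3)$, where $\zeta$ is a cutoff that equals $1$ near $0$. We have $W-\be_3=O(|x|^{-1})$, $\nabla W=O(|x|^{-2})$ and $\cJ W=-\Delta W$. Hence $\jb{\cJ\psi,\psi}\to\int|\nabla W|^2>0$ as $\rho\to\infty$. Fix a large $\rho$. Since $\cJ$ has at most countably many eigenvalues on $L^2(\RR^2)$, we can choose $\nu>0$ which is not one of them and for which $\jb{(\cJ-\nu)\psi,\psi}>0$.

If the estimate fails, there are $R_i\to\infty$ and $w_i$ with $\|w_i\|_{W^{1,2}}=1$ and $\|(\cJ-\nu)w_i\|_2\to0$. Any weak limit solves $\cJ w=\nu w$ in $W^{1,2}(\RR^2)$ and so vanishes. Thus $w_i\to0$ in $L^2_{\mathrm{loc}}$, and $\int|\nabla W||\nabla w_i||w_i|\to0$. Testing with $w_i$ gives $\int(|\nabla w_i|^2+\nu|w_i|^2)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
The function
\[
\mathcal F(u_0)=\inf_{t<T(u_0)}E(u(t))\in[-\infty,\infty)
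\]
is upper semicontinuous on $\cX$. By Baire's theorem, $e^{\mathcal F}$ is continuous at each point of a dense $G_\delta$ set. Let $u_0$ be such a point, and suppose for a contradiction that $T=T(u_0)<\infty$ and that $D(u(t))$ is bounded. Then $\mathcal F(u_0)$ is finite. Take $W$ and $\Lambda$ from Lemma~\ref{lemm:scale}. For $w$ vanishing on $\partial\bB$, put
\[
\cJ_tw=\Delta w-2(W^t_{x^1}\times w_{x^2}+w_{x^1}\times W^t_{x^2}),\qquad W^t=W(\cdot/\Lambda(t)),
\]
and
\[
\mathcal A_t=\cJ_t-\nu\Lambda^{-2},\qquad\|w\|_t^2=\|\nabla w\|_2^2+\Lambda^{-2}\|w\|_2^2 .
\]
For $t$ close to $T$, Lemma~\ref{lemm:gap} gives after scaling
\begin{equation}\label{eq:gap}
\|w\|_t\leq C\Lambda\|\mathcal A_tw\|_2 .
\end{equation}
Below, the constants $C$ are independent of the small parameters $\delta$ and $\ep$. We choose $\delta$ first, and then $\ep$ with $\ep\ll\delta^2$.

\medskip\noindent\textbf{Step 1: Choice of a nearby solution.}
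Choose $t_0<T$ so close to $T$ that \eqref{eq:gap} holds on $[t_0,T)$, that the quantity in \eqref{eq:scale} is less than $\delta$ there, that $\psi(\cdot/\Lambda(t_0))$ is supported in $\bB$, and that $E(u(t_0))<\mathcal F(u_0)+\ep$. By the continuity of $\mathcal F$ at $u_0$ and \eqref{eq:energy-identity}, every solution $\tilde u$ with initial value $\tilde u_0$ close enough to $u_0$ exists past $t_0$ and satisfies
\begin{equation}\label{eq:dissipation}
\int_{t_0}^{T(\tilde u_0)}\|\tilde u_t\|_2^2\,dt<\ep .
\end{equation}

Consider the linearized flow along $u$, starting from data in $\cX$ at time $0$. Its generator is symmetric, so its adjoint is the same equation with time reversed. By (P3), its values at any time $t'\in(0,t_0)$ are $L^2$-dense among maps of the form \eqref{eq:symmetric}. Now take $t'$ close to $t_0$, approximate $\psi(\cdot/\Lambda(t_0))$ in $L^2$ at time $t'$, and use parabolic smoothing on $[t',t_0]$. We obtain a linearized solution $z$ whose value at time $t_0$ is as close to $\psi(\cdot/\Lambda(t_0))$ in $W^{1,2}$ as we wish. In particular we can arrange that $\jb{\mathcal A_{t_0}z(t_0),z(t_0)}>0$.

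Let $\tilde u$ be the solution with initial value $u_0+\sigma z(0)$, and put
\[
w=\tilde u-u,\qquad\cM(t)=\jb{\mathcal A_tw(t),w(t)}.
\]
Choose $t_1\in(t_0,T)$ such that $t-\Lambda(t)^2\geq t_0$ for all $t\geq t_1$. For small $\sigma\neq0$, we have \eqref{eq:dissipation} and $\cM(t_0)>0$, and the inequality
\begin{equation}\label{eq:bootstrap}
\Lambda\|\nabla w\|_\infty<\delta
\end{equation}
holds on $[t_0,t_1]$. Let $[t_0,t_2)\subset[t_0,T)$ be the maximal interval on which $\tilde u$ exists and \eqref{eq:bootstrap} holds.

\medskip\noindent\textbf{Step 2: Monotonicity.}
On $[t_0,t_2)$ we have
\[
w_t=\Delta w-2(\tilde u_{x^1}\times w_{x^2}+w_{x^1}\times u_{x^2})=\mathcal A_tw+\nu\Lambda^{-2}w+e,\qquad|e|\leq C\delta\Lambda^{-1}|\nabla w| .
\]
By \eqref{eq:gap}, $\|e\|_2\leq C\delta\|\mathcal A_tw\|_2$. Similarly, by \eqref{eq:scale} and \eqref{eq:gap},
\[
|\jb{(\partial_t\mathcal A_t)w,w}|\leq C\frac{|\Lambda'|}{\Lambda}\|w\|_t^2\leq C\delta\|\mathcal A_tw\|_2^2 .
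\]
Since $\mathcal A_t$ is symmetric, for small $\delta$ and almost every $t$ we get
\[
\cM'\geq(2-C\delta)\|\mathcal A_tw\|_2^2+2\nu\Lambda^{-2}\cM\geq2\nu\Lambda^{-2}\cM .
\]
Hence $\cM\geq\cM(t_0)>0$ on $[t_0,t_2)$. From the definition of $\cM$,
\[
\cM+\|\nabla w\|_2^2\leq C\Lambda^{-1}\|w\|_2\|\nabla w\|_2,\qquad\text{so that}\qquad\cM+\|\nabla w\|_2^2\leq C\Lambda^{-2}\|w\|_2^2 .
\]
Consequently, again for small $\delta$,
\[
\jb{w_t,w}=\cM+\nu\Lambda^{-2}\|w\|_2^2+\jb{e,w}\geq\tfrac\nu2\Lambda^{-2}\|w\|_2^2 .
\]
Thus $\Lambda^{-2}\|w\|_2\leq C\|w_t\|_2$. As \eqref{eq:dissipation} holds for both $u$ and $\tilde u$, we conclude that
\begin{equation}\label{eq:integrated}
\int_{t_0}^{t_2}\Lambda^{-2}\cM\,dt\leq C\int_{t_0}^{t_2}\Lambda^{-4}\|w\|_2^2\,dt\leq C\ep .
\end{equation}

\noindent\textbf{Step 3: Conclusion.}
For $t\in[t_1,t_2)$, the function $\Lambda$ is comparable to $\Lambda(t)$ on $[t-\Lambda(t)^2,t]$. Applying (P2) to $w$ at scale $\Lambda(t)$ and using \eqref{eq:integrated}, we get $\Lambda\|\nabla w(t)\|_\infty\leq C\sqrt\ep$. We choose $\ep$ so that this is less than $\delta/2$. Then \eqref{eq:local-existence} and the maximality of $t_2$ force $t_2=T$. But $\cM\geq\cM(t_0)>0$ and $\Lambda^2\leq C(T-t)$, so the left-hand side of \eqref{eq:integrated} is infinite. This contradiction proves the first assertion.

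It remains to recall why $T(u_0)<\infty$ when $E(u_0)<0$; this is Levine's argument~\cite{Levine}, applied to the present flow in \cite{HTW}. Let $\phi=\frac12\|u\|_2^2$ and $\mathsf e=-E(u)>0$. Then $\phi'=D-3E\geq3\mathsf e$ and $\mathsf e'=\|u_t\|_2^2$, so $3\mathsf e\,\phi'\leq(\phi')^2\leq2\phi\,\mathsf e'$. Hence $\mathsf e\,\phi^{-3/2}$ is non-decreasing. It follows that $\phi'\geq c\,\phi^{3/2}$ for some $c>0$, which is impossible on an infinite time interval.
\end{proof}

\appendix

\section{An estimate for the Ornstein--Uhlenbeck operator}

We use the operator $L_\ep$ from \eqref{eq:profile}, the spaces from \eqref{eq:XY}, and the centered Gaussian measure $\gamma_\ep$ with covariance $2\ep I$.

\begin{lemm}\label{lemm:OU}
Let $m\geq2$ and $0<\ep\leq1$. On the subspace of $Y_m$ where $\int\nabla F\,d\gamma_\ep=0$, there is a linear map $T_\ep$ into $X_{m+1}$ such that
\[
L_\ep T_\ep F=F,\qquad\|T_\ep F\|_{X_{m+1}}\leq C_m\,\ep^{-\frac12}\|F\|_{Y_m}.
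\]
\end{lemm}
\begin{proof}
Assume that $\|F\|_{Y_m}=1$. Let $\xi$ be a standard Gaussian vector in $\RR^2$. The semigroup generated by $\ep\Delta-\frac12y\cdot\nabla$ is given by Mehler's formula
\[
S_\sigma F(y)=\mathbb E\,F(e^{-\sigma/2}y+\varsigma\xi),\qquad\varsigma=\big(2\ep(1-e^{-\sigma})\big)^{\frac12}.
\]
It preserves $\gamma_\ep$ and commutes with reflections, and $\nabla S_\sigma=e^{-\sigma/2}S_\sigma\nabla$. With $\overline F=\int F\,d\gamma_\ep$, define
\[
T_\ep F=-2\overline F+\int_0^\infty F_\sigma\,d\sigma,\qquad F_\sigma=e^{\sigma/2}(S_\sigma F-\overline F).
\]
Write $p=e^{-\sigma/2}\jb{y}$, and note that $\jb{e^{-\sigma/2}y}\geq\max\{1,p\}$. Since $\varsigma\leq\sqrt2$, for each $l>0$ we have
\begin{equation}\label{eq:Peetre}
\mathbb E\big[(1+|\xi|)\jb{e^{-\sigma/2}y+\varsigma\xi}^{-l}\big]\leq C_l\max\{1,p\}^{-l}.
\end{equation}

We have $\nabla F_\sigma=S_\sigma\nabla F$. This function has $\gamma_\ep$-mean zero and Lipschitz constant at most $Ce^{-\sigma/2}$, so it is bounded by $Cp$. Together with \eqref{eq:Peetre}, this gives
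\[
|\nabla F_\sigma|\leq C\min\{p,p^{-2}\}.
\]
Because $F_\sigma$ also has mean zero, $|F_\sigma|\leq Ce^{-\sigma/2}\jb{y}^2$, and the integral defining $T_\ep F$ converges. As $d\sigma=-2\,dp/p$, we obtain $|\nabla T_\ep F|\leq C$. The mean of $T_\ep F$ is $-2\overline F$, so $|T_\ep F|\leq C\jb{y}$.

For $1\leq i\leq m$, Gaussian integration by parts gives
\[
\nabla^{i+1}F_\sigma(y)=e^{-i\sigma/2}\varsigma^{-1}\,\mathbb E\big[\xi\otimes\nabla^iF(e^{-\sigma/2}y+\varsigma\xi)\big].
\]
By \eqref{eq:Peetre} with $l=i+1$,
\[
|\nabla^{i+1}F_\sigma|\leq C\ep^{-\frac12}(1-e^{-\sigma})^{-\frac12}\jb{y}^{-i}\min\{p,p^{-1}\}.
\]
Integrating in $\sigma$ yields $|\nabla^{i+1}T_\ep F|\leq C\ep^{-1/2}\jb{y}^{-i}$. Finally, $L_\ep F_\sigma=-\partial_\sigma F_\sigma$ and $L_\ep(-2\overline F)=\overline F$. Therefore $L_\ep T_\ep F=\overline F+(F-\overline F)=F$.
\end{proof}

\end{document}
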